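\documentclass[a4paper]{amsart}

\usepackage{amssymb}
\usepackage{amsthm}
\usepackage{amsmath}
\usepackage[left = 22truemm, right = 22truemm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Hom}{{\rm Hom}}
\newcommand{\Gal}{{\rm Gal}}
\newcommand{\Fr}{{\rm Fr}}
\newcommand{\ord}{{\rm ord}}
\newcommand{\rec}{{\rm rec}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bF}{\mathbb{F}}
\newcommand{\bM}{\mathbb{M}}
\newcommand{\bQ}{\mathbb{Q}}
\newcommand{\bT}{\mathbb{T}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\Qb}{\overline{\mathbb{Q}}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cK}{\mathcal{K}}
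\newcommand{\cL}{\mathcal{L}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\fq}{\mathfrak{q}}
\newcommand{\fL}{\mathfrak{L}}

\title{Fitting Ideals of $\Lambda$-adic Selmer Modules Determine the Number Field}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $p$ be an odd prime. We consider the cyclotomic Selmer modules of $\bZ_p(1)$ over abelian extensions of a number field $K$ which are unramified above $p$. We prove that their Fitting ideals, viewed as ideals of abstract group rings over the Iwasawa algebra, determine $K$ functorially. There is no hypothesis on $K$. For a totally real field, we show that the algebraic $p$-adic $L$-functions, known only up to units, already determine the isomorphism class. The proof extracts $p$-adic logarithms of algebraic numbers from the ideals at trivial zeros and applies transcendence theory to them.
\end{abstract}

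\maketitle

\section{Introduction}

The method of Euler systems describes a Selmer group by a sequence of ideals. B. Mazur and K. Rubin made this precise over principal ideal rings in \cite{MR}. R. Sakamoto extended their Stark systems to Gorenstein rings in \cite{Sa}. Under standard hypotheses, he proved that a primitive $\Lambda$-adic Stark system gives exactly the Fitting ideals of the Pontryagin dual of the dual Selmer group.

One may then ask how much arithmetic such ideals contain. In Iwasawa's analogy, an Iwasawa module plays the part of the Jacobian of a curve, so the strongest possible answer would be a Torelli theorem. A single Iwasawa module does not suffice. K. Komatsu showed that fields with the same zeta function have isomorphic cyclotomic Iwasawa modules for almost all $p$ (\cite{Ko}). Conversely, N. Adachi and K. Komatsu recovered the zeta function of a totally real field from its Iwasawa modules at almost all $p$ (\cite{AK}). In this paper we fix one prime $p$ and let the tame level vary, as one does for an Euler system. We show that the Fitting ideals then determine the field itself.

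To state the results, we need some notation. Let $p$ be an odd prime, $\Gamma$ the Galois group of the $\bZ_p$-extension of $\bQ$, and $\Lambda = \bZ_p[[\Gamma]]$. For a number field $K$, let $K^\flat$ be the compositum of all quadratic extensions and all abelian $p$-extensions of $K$ which are unramified above $p$. Put $\cA_K = \Gal(K^\flat/K)$.

Let $L/K$ be a finite subextension of $K^\flat/K$. Let $S(L)$ be the set of primes of $K$ which divide $p$ or ramify in $L$, and $K_{S(L)}$ the maximal extension of $K$ unramified outside $S(L)$ and infinity. Put $R_L = \Lambda[\Gal(L/K)]$ and $\bT_L = R_L(1)$, where $G_K$ acts on $R_L$ by the inverse of the tautological character. Define
\begin{align*}
Z(L) := H^2(K_{S(L)}/K, \bT_L), \qquad I_i(L) := {\rm Fitt}_{i, R_L}(Z(L)) \quad (i \geq 0).
\end{align*}
By Poitou--Tate duality, $Z(L)$ is the module $H^1_{\cF_\Lambda^*}(K, \bT_L^*(1))^\vee$ of \cite[Section 6]{Sa}, extended by local terms at $S(L)$.

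\subsection*{A Torelli theorem for number fields}
Let $K'$ be a second number field and $\alpha \colon \cA_K \to \cA_{K'}$ an isomorphism of profinite groups. Each $L$ corresponds to a field $L' \subseteq K'^\flat$, and $\alpha$ induces an isomorphism of $\Lambda$-algebras $R_L \simeq R_{L'}$.

\begin{theorem}\label{main1}
Suppose that $\alpha(I_i(L)) = I_i(L')$ for all $L$ and all $i \geq 0$. Then $\alpha$ is induced by a unique isomorphism of fields $K \simeq K'$.
\end{theorem}

The converse is clear. The hypothesis holds, for example, if the modules $Z(L)$ and $Z(L')$ are isomorphic over $R_L \simeq R_{L'}$ for each $L$ separately. No correspondence between the primes of $K$ and $K'$ is assumed.

\begin{remark}
The abelianized Galois group does not determine a number field (see \cite{AS}). It does so together with all the complex abelian $L$-series (\cite{CSLMS}). Those series give the norms of the primes and the values of characters at Frobenius elements. In contrast, the ideal $(g-1)$ of a completed group ring remembers only the closed subgroup generated by $g$. Our main task is to recover the residue characteristic of a prime.
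\end{remark}

\begin{remark}
The Neukirch--Uchida theorem has been refined to several non-abelian quotients of $G_K$. M. Sa\"idi and A. Tamagawa use the $3$-step solvable quotient (\cite{ST}). I. Karshon and M. Shusterman use the maximal pro-$\ell$ extension of $K(\mu_\infty)$ (\cite{KS}). The paper \cite{Pr} treats the maximal pro-$p$ quotient when $p = 2$ or there is a complex place, by means of the weak $p$-adic Schanuel conjecture. Theorem \ref{main1} uses only ideals in commutative rings, and it covers every signature. On the other hand, it keeps the subring $\Lambda$ fixed and uses quadratic characters, so it is not a statement about the pro-$p$ Galois group. We do not use the $p$-adic Schanuel conjecture, which is the subject of the recent preprint \cite{Op}, or the conjectures of Leopoldt and Gross--Kuz'min.
\end{remark}

\subsection*{Totally real fields}
For a quadratic character $\psi$ of $\Gal(L/K)$, let $I_0(L)^\psi$ be the component of $I_0(L)$ on which the $2$-part of $\Gal(L/K)$ acts by $\psi$. If $K$ is totally real and $\psi$ is totally odd and different from the Teichm\"uller character, this ideal is principal. The equivariant main conjecture (see \cite{JN}), which we do not need, identifies a generator with a Deligne--Ribet $p$-adic $L$-function.

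\begin{theorem}\label{main2}
Let $K$ and $K'$ be totally real. Suppose that $\alpha$ induces a bijection $\psi \mapsto \psi'$ between the totally odd quadratic characters, and that $\alpha(I_0(L)^\psi) = I_0(L')^{\psi'}$ for all $L$ and all totally odd quadratic characters $\psi$ of $\Gal(L/K)$. Then $K \simeq K'$.
\end{theorem}

\subsection*{Outline of the proof}
We work at the trivial zeros, which the hypotheses of \cite[Section 6]{Sa} exclude. The ranks of the specializations of $Z(L)$ give a bijection between the primes of $K$ and $K'$. The leading terms of the Fitting ideals give the ranks of certain matrices of $p$-adic logarithms. These ranks are non-linear conditions, and they involve unknown constants in $\bZ_p^\times$. We use auxiliary primes of even degree to reduce them to one linear relation $\log z' = c \log z$, in which $z$ and $z'$ are algebraic and vary while $c$ is fixed. The six exponentials theorem shows that $c$ is rational, and it follows that the bijection respects residue characteristics.

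Several ingredients come from earlier work. The leading term computation is the Bockstein argument used for Gross's refined class number formula (\cite{Gr}, \cite{Bu}). Corollary \ref{emsalem}, and its use in Lemma \ref{orth}, follow M. Emsalem's study of split primes in $\bZ_p$-extensions (\cite{Em}). J.-P. Serre used the six exponentials theorem to prove the rationality of an exponent in \cite{Se}. The last step, which uses a character with distinct conjugates, is in the spirit of \cite{CSLMS}.

\subsection*{Notation}
Throughout, $p$ is odd, a prime means a finite place, and characters of $\cA_K$ have finite order. Fix $\Qb \subseteq \Qb_p \subseteq \bC_p$. Let $\chi$ be the $p$-adic cyclotomic character and $\log$ the $p$-adic logarithm with $\log p = 0$. We write the $\bQ[G_\bQ]$-module $\bM := \Qb^\times \otimes \bQ$ additively, and put $\cL := \log(\bM)$. The kernel of $\log$ on $\bM$ is the line spanned by $p$.

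For a prime $v$ of $K$, let $\ell(v)$ be its residue characteristic and $Nv$ its norm. Its \emph{degree} is its residue degree over $\bQ$. Let $\cI_v \subseteq \cA_v$ be the inertia and decomposition groups in $\cA_K$. The local reciprocity map $\rec_v$ sends a uniformizer to an arithmetic Frobenius element $\Fr_v$. The letter $\fq$ always denotes a prime not dividing $p$. For a character $\eta$ of $G_K$, let $K_\eta$ be the field which it cuts out.

\section{Preliminaries}

\subsection{Class Field Theory}

\begin{lemma}\label{gw}
Let $S$ be a finite set of places of $K$ containing the primes above $p$. For $v \in S$, let $\eta_v$ be a character of $G_{K_v}$ of order dividing $2p^n$, unramified if $v \mid p$. Then there is a character of $\cA_K$ of order dividing $2p^n$ which restricts to every $\eta_v$. In particular:
\begin{itemize}
\item[(1)] $\cA_v/\cI_v \simeq \bZ_p \times \bZ/2$ for every prime $v$,
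\item[(2)] every $\fq$ ramifies in a quadratic subextension of $K^\flat/K$,
\item[(3)] the product map $\prod_v \cA_v \to \cA_K$ is injective for every finite set of primes.
\end{itemize}
\end{lemma}
\begin{proof}
This is the Grunwald--Wang theorem \cite[Chapter X]{AT}. The special case does not occur, because $4 \nmid 2p^n$.
\end{proof}

\begin{lemma}\label{inert}
Let $E/K$ be a quadratic extension with $E \not\subseteq K(\mu_p)$, and $S$ a finite set of primes containing those above $p$. Let $x_v \in \bZ/p^n$ for $v \in S$. Then there is a continuous homomorphism $\xi \colon \cA_K \to \bZ/p^n$ which ramifies only at primes outside $S$ that are inert in $E$, and which satisfies $\xi(\Fr_v) = x_v$ for $v \in S$.
\end{lemma}
\begin{proof}
The group $B$ of classes $z \in K^\times/(K^\times)^{p^n}$ with $p^n \mid \ord_v(z)$ for all $v \notin S$ is finite. Let $z \in B$ be non-trivial. Since $p$ is odd, $H^1(K(\mu_{p^n})/K, \mu_{p^n}) = 0$. So $K_z := K(\mu_{p^n}, z^{1/p^n})$ is larger than $K(\mu_{p^n})$. It is a $p$-extension of $K(\mu_p)$, so it does not contain $E$. By the Chebotarev density theorem, some prime outside $S$ is inert in $E$ and splits completely in $K(\mu_{p^n})$ but not in $K_z$. At this prime $z$ is not a local $p^n$-th power. Choose one such prime for each $z$, and let $Q$ be the resulting set.

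Let $J$ be the idele group of $K$. By the choice of $Q$, the compact group
\begin{align*}
\prod_{v \in S} K_v^\times/p^n \times \prod_{v \notin S \cup Q} \mathcal{O}_{K_v}^\times/p^n
\end{align*}
injects into the compact group $J/K^\times J^{p^n}$. Extend its character $\sum_{v \in S} x_v \ord_v$ to $J/K^\times J^{p^n}$, and apply class field theory.
\end{proof}

\subsection{Logarithms of Algebraic Numbers}

We use one result from transcendence theory. It is due to M. Waldschmidt and D. Masser (\cite{Wa}, \cite{Ma}). An exposition of the $p$-adic case is given in \cite{Da}.

\begin{theorem}\label{wm}
Let $A$ be an $m \times n$ matrix with entries in $\cL$ and rank less than $mn/(m+n)$. Then there are $P \in {\rm GL}_m(\bQ)$ and $Q \in {\rm GL}_n(\bQ)$ such that $PAQ$ contains a zero block of size $m' \times n'$ with $m'/m + n'/n > 1$.
\end{theorem}

\begin{corollary}\label{emsalem}
Let $m \geq 1$, and let $H \subseteq \bC_p^m$ be a $\bC_p$-subspace with $H \cap \bQ^m = 0$. Then $\dim_\bQ (H \cap \cL^m) \leq m(m-1)$.
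\end{corollary}
\begin{proof}
We use induction on $m$, the case $m = 1$ being clear. Suppose that $H \cap \cL^m$ contains $n = m(m-1)+1$ vectors which are independent over $\bQ$. The matrix with these columns has rank at most $m - 1 < mn/(m+n)$. By Theorem \ref{wm}, there are $n'$ independent vectors of $H \cap \cL^m$ in a subspace of dimension $m - m'$ defined over $\bQ$. Here $0 < m' < m$ and
\begin{align*}
n' > n(m-m')/m > (m-1)(m-m') \geq (m-m'-1)(m-m').
\end{align*}
This contradicts the induction hypothesis.
\end{proof}

The case $m = 2$ is the $p$-adic six exponentials theorem. We apply it in the following form.

\begin{corollary}\label{six}
Let $c \in \bQ_p^\times$, and let $(z_k, z'_k)$ be a family of pairs in $\bM$ with $\log z'_k = c \log z_k$. Suppose that each $\bQ[G_\bQ] z_k$ is a non-trivial irreducible representation, and that at least three isomorphism classes occur. Then $\bQ[G_\bQ] z_k \subseteq \bQ[G_\bQ] z_k'$ for every $k$.
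\end{corollary}
\begin{proof}
Choose three $z_k$ which generate non-isomorphic representations. Together with $p$, they are linearly independent in $\bM$. Hence the line $\bC_p \cdot (1, c)$ contains three $\bQ$-independent vectors of $\cL^2$. By Corollary \ref{emsalem}, $c \in \bQ^\times$. Thus, for every $k$, the element $z_k' - cz_k$ lies in the line spanned by $p$. It follows that $(g-1)z_k' = c(g-1)z_k$ for all $g \in G_\bQ$. The elements $(g-1)z_k$ generate $\bQ[G_\bQ]z_k$.
\end{proof}

\section{Quadratic Extensions and Logarithms}

Let $d = [K \colon \bQ]$, and let $M \subseteq \Qb$ be a finite Galois extension of $\bQ$ containing all conjugates of $K$. We say that $\fq$ is \emph{good} if $\ell(\fq)$ is unramified in $M$. For a character $\eta$ of $G_K$ and $\tau \in \Hom(K, \Qb)$, let $\eta_\tau$ be the character of $G_M$ obtained by restriction along $\tau \colon K \to M$.

Let $E/K$ be a quadratic extension with involution $\sigma$ and character $\psi$. Put
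\begin{align*}
E^- &:= \{ \pi \in E^\times \otimes \bQ \mid \sigma\pi = -\pi \}, \\
V(E) &:= \{ y \colon \Hom(E, \Qb) \to \bQ \mid y(t\sigma) = -y(t) \text{ for all } t \}.
\end{align*}
The group $G_\bQ$ acts on $V(E)$ by $(gy)(t) = y(g^{-1}t)$. The restriction of $V(E)$ to $G_M$ is the sum of the $d$ characters $\psi_\tau$, which $G_\bQ$ permutes transitively. Since $\bM^{G_E} = E^\times \otimes \bQ$, the pairing
\begin{align*}
V(E) \times E^- \to \bM, \qquad [y, \pi] := \sum_t y(t)\, t(\pi),
\end{align*}
identifies $E^-$ with $\Hom_{G_\bQ}(V(E), \bM)$. Put $\langle y, \pi \rangle := \log [y, \pi]$, and extend this linearly to $y \in V(E) \otimes \bQ_p$. An element of $E^-$ or $\bM$ is called a \emph{unit} if all its valuations vanish.

For each prime $v$ of $K$ which splits in $E$, choose a prime $w$ above it. We identify $E_w$ with $K_v$ and write $\ord_v$ for $\ord_w$. Choose $\pi_v \in E^-$ with $\ord_v(\pi_v) = 1$ and with trivial valuation at all primes not above $v$. If $v \mid p$, let $y_v \in V(E)$ take the value $1/2$ on the embeddings which induce $w$, the value $-1/2$ on those which induce $\sigma w$, and $0$ elsewhere. Then
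\begin{align*}
\langle y_v, \pi \rangle = \log N_{K_v/\bQ_p}(\pi).
\end{align*}

\begin{definition}\label{W}
Let $\theta = (\theta_v)_{v \mid p}$ be a family in $\bQ_p$, and $\Sigma$ a finite set of primes $\fq$ which split in $E$. Let $W(E, \theta, \Sigma)$ be the space of elements $y = \sum_v a_v y_v$, with $a_v \in \bQ_p$ and $v$ running over the split primes above $p$, such that
\begin{itemize}
\item $\langle y, u \rangle = 0$ for all units $u \in E^-$,
\item $\langle y, \pi_\fq \rangle = 0$ for all $\fq \in \Sigma$,
\item $\langle y, \pi_v \rangle = \theta_v a_v$ for all split $v \mid p$.
\end{itemize}
\end{definition}

We will see in Section 5 that the Fitting ideals determine the dimensions of these spaces. Here we study the second condition.

Let $\fq$ be good and split in $E$, with chosen prime $w$ above it. For a place $\fL$ of $\Qb$ above $\ell(\fq)$, let $C(\fL)$ be the set of embeddings $t$ with $t^{-1}\fL = w$. If we normalize $\ord_\fL(\ell(\fq)) = 1$, then
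\begin{align}\label{val}
\ord_\fL [y, \pi_\fq] = 2 \sum_{t \in C(\fL)} y(t) \qquad (y \in V(E)).
\end{align}
For $y \in V(E) \otimes \bQ_p$, we write $y \perp \fq$ if the right-hand side vanishes for every $\fL$ above $\ell(\fq)$.

\begin{lemma}\label{orth}
Let $y \in V(E) \otimes \bQ_p$. All primes below are assumed to be good and split in $E$.
\begin{itemize}
\item[(1)] If $y \perp \fq$ and $\langle y, u \rangle = 0$ for all units $u \in E^-$, then $\langle y, \pi_\fq \rangle = 0$.
\item[(2)] If $\fq_1, \ldots, \fq_{d^2}$ have distinct residue characteristics and $\langle y, \pi_{\fq_i} \rangle = 0$ for all $i$, then $y \perp \fq_i$ for some $i$.
\end{itemize}
\end{lemma}
\begin{proof}
(1) The subspace $V_\fq = \{x \in V(E) \mid x \perp \fq\}$ is stable under $G_\bQ$, and $y \in V_\fq \otimes \bQ_p$. Let $e \colon V(E) \to V_\fq$ be an equivariant projection. By (\ref{val}), the equivariant map $x \mapsto [ex, \pi_\fq]$ takes values in the units of $\bM$. Hence it equals $[\,\cdot\,, u]$ for a unit $u \in E^-$, and $\langle y, \pi_\fq \rangle = \langle y, u \rangle = 0$.

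(2) We may assume that $y \neq 0$. Write $y = \sum_{j=1}^m b_j x_j$, where $m \leq d$, $x_j \in V(E)$, and the $b_j \in \bQ_p$ are independent over $\bQ$. The $d^2$ vectors $(\langle x_j, \pi_{\fq_i} \rangle)_j \in \cL^m$ lie in the hyperplane $\sum_j b_j X_j = 0$, which contains no non-zero rational vector. By Corollary \ref{emsalem}, there are $n_i \in \bQ$, not all zero, such that $[x_j, \sum_i n_i \pi_{\fq_i}]$ lies in the kernel of $\log$ for all $j$. Choose $i$ with $n_i \neq 0$, and take valuations above $\ell(\fq_i)$. By (\ref{val}), $x_j \perp \fq_i$ for all $j$.
\end{proof}

Let $\fq$ be good and $\fL$ a place of $\Qb$ above $\ell(\fq)$. Let $g \in \Gal(M/\bQ)$ be the Frobenius element at $\fL$, and put $O = \{\tau \in \Hom(K, \Qb) \mid \tau^{-1}\fL = \fq\}$. This is an orbit of $g$ whose size is the degree of $\fq$. We say that $\fq$ \emph{has type} $(g, O)$. There are finitely many pairs consisting of an element and one of its orbits. By the Chebotarev density theorem, each is a type of infinitely many primes. If $\fq$ splits in $E$, then $C(\fL)$ maps bijectively onto $O$ and is stable under the decomposition group of $\fL$.

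\begin{lemma}\label{odd}
Let $\fq_1$ and $\fq_2$ be good primes which split in $E$ and have a common type $(g, O)$. If $\#O$ is odd, then the conditions $y \perp \fq_1$ and $y \perp \fq_2$ are equivalent.
\end{lemma}
\begin{proof}
Let $\fL_i$ be a place which gives this type for $\fq_i$. Put $C_i = C(\fL_i)$ and $s_i(y) = \sum_{t \in C_i} y(t)$. Then $V_{\fq_i}$ is the largest $G_\bQ$-stable subspace of $\ker(s_i)$. A stable subspace is the sum of its intersections with the $G_M$-isotypic components of $V(E)$. It therefore suffices to prove that $s_1 = \pm s_2$ on each component.

The component of a character $\phi$ consists of the functions supported above $\{\tau \mid \psi_\tau = \phi\}$. Let $O_\phi$ be the intersection of this set with $O$. We may assume that it is non-empty. Since $g$ permutes the sets $O_\phi$, the set $O_\phi$ is an orbit of a power $g^m$, and its size $r$ divides $\#O$. So $r$ is odd.

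Let $h_i$ be a lift of $g^m$ to the decomposition group of $\fL_i$, and let $T$ be the set of embeddings of $E$ above $O_\phi$. The element $h_i^r$ fixes $O_\phi$ pointwise and preserves $C_i$, so it acts trivially on $T$. The element $h_1^{-1}h_2 \in G_M$ acts on $T$ by $t \mapsto t\sigma^\delta$, where $(-1)^\delta = \phi(h_1^{-1}h_2)$. Taking $r$-th powers gives $\sigma^{r\delta} = 1$. Hence $h_1$ and $h_2$ agree on $T$. The sets $C_1 \cap T$ and $C_2 \cap T$ are then orbits of $h_1$ which map bijectively onto $O_\phi$. So they are equal or are exchanged by $\sigma$.
\end{proof}

Consider the equivalence relation on $\Hom(K, \Qb)$ generated by the orbits of size two of all elements of $\Gal(M/\bQ)$. It is invariant under $G_\bQ$. Hence its classes are the fibers of the restriction to a unique subfield of $K$, which we denote by $K^\sharp$.

\begin{lemma}\label{sharp}
The field $K^\sharp$ is totally real. Every good prime of even degree has even residue degree over $K^\sharp$.
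\end{lemma}
\begin{proof}
A complex conjugation has orbits of size at most two, so it fixes every embedding of $K^\sharp$. Let $\fq$ have type $(g, O)$ with $\#O = 2r$, and let $\tau \in O$. Then $\{\tau, g^r\tau\}$ is an orbit of $g^r$, so $g^r$ fixes $\tau|_{K^\sharp}$. Thus the degree of the prime of $K^\sharp$ below $\fq$ divides $r$.
\end{proof}

The next lemma will supply elements of the spaces $W(E, \theta, \Sigma)$.

\begin{lemma}\label{cm}
Let $F \subseteq K$ be totally real, and $k/F$ a totally imaginary quadratic extension such that $E = Kk$ is quadratic over $K$. Let $\fp \mid p$ be a prime of $F$ which splits in $k$. Let $y \in V(E)$ be the pull-back of $y_\fp \in V(k)$.
\begin{itemize}
\item[(1)] We have $y = \sum_{v \mid \fp} \pm y_v$ and $[y, \pi] = [y_\fp, N_{E/k}\pi]$ for all $\pi \in E^-$.
\item[(2)] We have $N_{E/k}u = 0$ for every unit $u \in E^-$.
\item[(3)] Let $v$ be split in $E$. If the prime of $F$ below $v$ splits in $k$, then $N_{E/k}\pi_v$ has non-zero valuation above that prime. Otherwise $N_{E/k}\pi_v = 0$.
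\end{itemize}
\end{lemma}
\begin{proof}
The first assertion follows from the definitions. By Dirichlet's unit theorem, $k^-$ has no non-zero unit, which gives (2). The divisor of $N_{E/k}\pi_v$ is a non-zero multiple of $\mathfrak{P} - \sigma\mathfrak{P}$, where $\mathfrak{P}$ is the prime of $k$ below $w$. This gives (3).
\end{proof}

We call a quadratic extension $k$ of a subfield $F \subseteq K$ \emph{generic} if there is a prime number $\ell_0 \neq p$, split completely in $M$, such that exactly one prime of $F$ above $\ell_0$ ramifies in $k$. In this case the characters of $G_M$ in $V(k)$ are distinguished by their ramification above $\ell_0$. So $V(k)$ is irreducible and non-trivial. By weak approximation, there are generic extensions with any prescribed behavior at finitely many places. They give infinitely many isomorphism classes of $V(k)$, since $\ell_0$ may be taken arbitrarily large.

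\section{Fitting Ideals at Trivial Zeros}

Let $L/K$ be a finite subextension of $K^\flat/K$, and put $S = S(L)$. Since $p$ is odd, $\Gal(K_S/K)$ has $p$-cohomological dimension at most two. The complex ${\rm R}\Gamma(K_S/K, \bT_L)$ is perfect and commutes with change of coefficients (\cite[Proposition 1.6.5]{FK}). In particular, $Z(L)$ and its Fitting ideals commute with specialization.

Let $F$ be a field between $K$ and $L$. Kummer theory and class field theory (\cite[Chapter VIII, Section 3]{NSW}) give $H^1(K_S/F, \bZ_p(1)) = \mathcal{O}_{F,S}^\times \otimes \bZ_p$ and an exact sequence
\begin{align}\label{brauer}
0 \to {\rm Cl}_S(F) \otimes \bZ_p \to H^2(K_S/F, \bZ_p(1)) \xrightarrow{{\rm inv}} \bigoplus_{w \mid S} \bZ_p \to \bZ_p \to 0.
\end{align}

\begin{lemma}\label{rank}
Let $\eta$ be a character of $\Gal(L/K)$, extended to $R_L \to \Qb_p$ trivially on $\Gamma$. The least $i$ with $\eta(I_i(L)) \neq 0$ is $\#\{v \in S(L) \mid \eta(\cA_v) = 1\}$ if $\eta \neq 1$, and it is $\#S(L) - 1$ if $\eta = 1$.
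\end{lemma}
\begin{proof}
This integer is the dimension of $Z(L) \otimes_{R_L, \eta} \Qb_p$. Apply (\ref{brauer}) with $F = L$.
\end{proof}

Now let $E \subseteq L$ be quadratic over $K$, with character $\psi$, and assume that $E \neq K(\mu_p)$. Let $P = P(E, L)$ be the set of primes in $S(L)$ which split in $E$, and put $s = \#P$. Let $U_P$ be the minus part of $\mathcal{O}_{E,S}^\times \otimes \bZ_p$, and $h$ the order of the minus part of ${\rm Cl}_S(E) \otimes \bZ_p$. Both depend only on $E$ and $P$, because non-split primes contribute nothing to minus parts. The module $U_P$ is free.

Let $t \in \bZ_p$, let $\xi \colon \Gal(L/K) \to \bZ/p^n$ be a homomorphism, and let $1 \leq j \leq s$ with $j < n$. In the ring $B = (\bZ/p^{n-j})[\varepsilon]/(\varepsilon^{j+1})$ we have $(1+\varepsilon)^{p^n} = 1$. So we can define $\rho \colon R_L \to B$ by
\begin{align*}
\rho(\gamma) = (1+\varepsilon)^{t \log \chi(\gamma)} \quad (\gamma \in \Gamma), \qquad
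\rho(g) = \psi(g)(1+\varepsilon)^{\xi(g)} \quad (g \in \Gal(L/K)).
\end{align*}
Put $x = t\log\chi + \xi \in H^1(K, \bZ/p^{n-j})$ and
\begin{align*}
\beta_x \colon U_P \to (\bZ/p^{n-j})^P, \qquad \pi \mapsto (x(\rec_v \pi))_{v \in P}.
\end{align*}

\begin{proposition}\label{leading}
The ideal $\rho(I_{s-j}(L))B$ is generated by the elements $\varepsilon^j h \Delta$, where $\Delta$ runs over the $j \times j$ minors of $\beta_x$. If $i < s-j$, then $\rho(I_i(L)) = 0$.
\end{proposition}
\begin{proof}
The map $\rho$ factors through the $\psi$-component $R$ of $R_L$. This is the group ring over $\Lambda$ of a finite $p$-group, so it is local. The module $\bF_p(1) \otimes \psi$ has cohomology only in degrees one and two. Hence the $\psi$-component of ${\rm R}\Gamma(K_S/K, \bT_L)$ is represented by a map $A \colon R^a \to R^b$ placed in these degrees.

Let $A_0$ be the image of $A$ under the augmentation $R \to \bZ_p$. Its kernel is $U_P$. By (\ref{brauer}), the torsion of its cokernel has order $h$, and the invariant maps identify the torsion-free quotient with $\bZ_p^P$. After a change of bases, the only non-zero entries of $A_0$ are diagonal entries $e_1, \ldots, e_r$, where $r = b - s$ and $e_1 \cdots e_r \bZ_p = h\bZ_p$.

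Write $\rho(A) \equiv A_0 + \varepsilon A_1 \bmod \varepsilon^2$. The map induced by $A_1$ on cohomology is the connecting map for the deformation of $\bZ/p^{n-j}(1) \otimes \psi$ by the character $1 - \varepsilon x$. Up to sign, this is the cup product with $x$. Since ${\rm inv}_v(x \cup \pi) = \pm x(\rec_v \pi)$, the lower right $s \times (a-r)$ block of $A_1$ represents $\pm\beta_x$.

The ideal $\rho(I_{s-j}(L))B$ is generated by the minors of $\rho(A)$ of size $r + j$. All entries of $\rho(A)$ except the first $r$ diagonal ones are divisible by $\varepsilon$. So a term in the expansion of such a minor vanishes in $B$ unless it contains all these $r$ entries. The remaining terms add up to $\pm\varepsilon^j e_1 \cdots e_r$ times a $j \times j$ minor of the lower right block of $A_1$, and every such minor occurs. The same expansion shows that larger minors vanish.
\end{proof}

\section{The Correspondence of Primes}

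In this section and in Section 6.1, we assume the hypothesis of Theorem \ref{main1}. For a homomorphism $\eta$ on $\cA_K$, put $\eta' = \eta \circ \alpha^{-1}$.

\begin{proposition}\label{primes}
There is a bijection $v \mapsto v'$ from the primes of $K$ to the primes of $K'$ such that $\alpha(\cA_v) = \cA_{v'}$ and $\alpha(\cI_v) = \cI_{v'}$. Moreover, $v \mid p$ if and only if $v' \mid p$.
\end{proposition}
\begin{proof}
Fix $L$, and let $\eta$ be any character of $\cA_K$. A prime which ramifies in $K_\eta$ does not satisfy $\eta(\cA_v) = 1$. Hence Lemma \ref{rank}, applied to $LK_\eta$, gives
\begin{align*}
\#\{v \in S(L) \mid \eta(\cA_v) = 1\} = \#\{w \in S(L') \mid \eta'(\cA_{w}) = 1\}.
\end{align*}
The left-hand side is the integral of $\eta$ against the sum of the Haar probability measures of the groups $\cA_v$, $v \in S(L)$. So $\alpha$ carries this measure to the corresponding measure for $L'$. Taking supports, we find that $\alpha$ maps $\bigcup_{v \in S(L)} \cA_v$ onto $\bigcup_{w \in S(L')} \cA_{w}$.

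By Lemma \ref{gw} (1) and (3), the groups $\cA_v$ are distinct and are exactly the maximal subgroups contained in their union. We obtain bijections $S(L) \to S(L')$ with $\alpha(\cA_v) = \cA_{v'}$, which are compatible as $L$ grows. By Lemma \ref{gw} (2), they cover all primes. The case $L = K$ shows that the primes above $p$ correspond. Finally, $\fq$ ramifies in $L$ if and only if $\fq'$ ramifies in $L'$, so the inertia groups correspond.
\end{proof}

In particular, $v$ is split, inert or ramified in a quadratic extension $E$ if and only if the same holds for $v'$ in $E'$. By Lemma \ref{gw} (1), there is a unique $c_v \in \bZ_p^\times$ such that
\begin{align}\label{cv}
\xi'(\Fr_{v'}) = c_v\, \xi(\Fr_v)
\end{align}
for all $n$ and all $\xi \colon \cA_K \to \bZ/p^n$ unramified at $v$. For $\theta = (\theta_v)_{v \mid p}$, let $c\theta$ be the family whose $v'$-coordinate is $c_v\theta_v$.

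\begin{proposition}\label{dim}
\begin{itemize}
\item[(1)] We have $\log N\fq' = c_\fq \log N\fq$ for every $\fq$.
\item[(2)] Let $E \subseteq K^\flat$ be a quadratic extension of $K$ which is ramified at some prime. For all $\theta$ and $\Sigma$ as in Definition \ref{W}, we have
\begin{align*}
\dim W(E, \theta, \Sigma) = \dim W(E', c\theta, \Sigma').
\end{align*}
\end{itemize}
\end{proposition}
\begin{proof}
Let $E$ be as in (2). Both $E$ and $E'$ ramify at a prime not dividing $p$, so $E \not\subseteq K(\mu_p)$ and $E' \not\subseteq K'(\mu_p)$. Let $L_0 \supseteq E$ be a finite subextension of $K^\flat$, and put $P = P(E, L_0)$. For $t \in \bQ_p$ and $(x_v) \in \bQ_p^P$, define
\begin{align*}
\beta \colon U_P \to \bQ_p^P, \qquad \pi \mapsto \left( t\log\chi(\rec_v\pi) + x_v \ord_v(\pi) \right)_{v \in P}.
\end{align*}
Define $\beta'$ in the same way from $E'$, $P'$, $t$ and the numbers $c_v x_v$.

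We claim that $\beta$ and $\beta'$ have the same rank. After scaling, we may assume that $t$ and the $x_v$ lie in $\bZ_p$. For each $n$, Lemma \ref{inert} gives $\xi \colon \cA_K \to \bZ/p^n$ which ramifies only at primes inert in $E$ and satisfies $\xi(\Fr_v) \equiv x_v$ for $v \in P$. Put $L = L_0K_\xi$. Then $P(E, L) = P$, and $P(E', L') = P'$ by Proposition \ref{primes}. Apply Proposition \ref{leading} to $(t, \xi)$ and $(t, \xi')$. By (\ref{cv}), the $j \times j$ minors of $\beta$ multiplied by $h$, and those of $\beta'$ multiplied by $h'$, generate the same ideal modulo $p^{n-j}$. Since $h$ and $h'$ do not depend on $n$, the claim follows.

Take $t = 1$. The coordinate of $\beta(\pi)$ at $v \mid p$ is $-\langle y_v, \pi \rangle + x_v\ord_v(\pi)$, and the coordinate at $\fq$ is $(\log N\fq + x_\fq)\ord_\fq(\pi)$. Put $\theta_v = x_v$ for the split $v \mid p$, and put $\Sigma = \{\fq \in P \mid x_\fq = -\log N\fq\}$. The space $U_P \otimes \bQ_p$ is spanned by the units and the $\pi_v$ with $v \in P$. In a linear relation among the coordinates of $\beta$, the coefficients at $\Sigma$ are arbitrary. The coefficients $a_v$ at $v \mid p$ are subject exactly to the conditions of Definition \ref{W}, and they determine the remaining coefficients. Hence
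\begin{align}\label{corank}
\#P - {\rm rank}(\beta) = \#\Sigma + \dim W(E, \theta, \Sigma).
\end{align}

We prove (1). Given $\fq$, choose $E$ in which $\fq$ splits and $L_0$ in which it ramifies. The space $W(E, \theta, \emptyset)$ vanishes unless $\theta$ is a zero of the non-zero polynomial $\det\left( (\langle y_v, \pi_w \rangle)_{v,w} - {\rm diag}(\theta_v) \right)$. The same holds for $E'$. Set $x_\fq = -\log N\fq$, and choose the other coordinates generically. Then (\ref{corank}) equals one. On the side of $K'$, the only possible contribution comes from $\fq'$. So $c_\fq x_\fq = -\log N\fq'$.

To prove (2), choose $L_0$ ramified at all primes of $\Sigma$, and choose $(x_v)$ giving the prescribed $\theta$ and $\Sigma$. By (1), the numbers $c_vx_v$ give $c\theta$ and $\Sigma'$. Now apply (\ref{corank}) to both fields.
\end{proof}

\section{Recovering the Number Field}

Let $M$ be a finite Galois extension of $\bQ$ containing all conjugates of $K$ and $K'$, and put $d' = [K' \colon \bQ]$. We use the notions of Section 3 for both fields, with this $M$.

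\subsection{Proof of Theorem \ref{main1}}

\begin{lemma}\label{parity}
For all but finitely many $\fq$, the degrees of $\fq$ and $\fq'$ have the same parity.
\end{lemma}
\begin{proof}
Suppose not. By symmetry, we may assume that there are infinitely many $\fq$ of even degree such that $\fq'$ has odd degree. Put $m = d'^2$. Choose such primes $\fq_0, \ldots, \fq_m$ so that all $\fq_i$ and $\fq_i'$ are good, the $\fq_i'$ have a common type, and the residue characteristics are distinct on each side.

Choose an imaginary quadratic field $k$ in which $p$ and $\ell(\fq_0)$ split, the primes $\ell(\fq_1), \ldots, \ell(\fq_m)$ are inert, and some prime unramified in $M$ ramifies. Put $E = Kk$ and $\Sigma = \{\fq_1, \ldots, \fq_m\}$. The primes of $\Sigma$ have even degree, so every $\fq_i$ splits in $E$. Let $y = \sum_{v \mid p} a_v y_v$, with $a_v = \pm 1$, be the element of Lemma \ref{cm} for $F = \bQ$. Put $\theta_v = \langle y, \pi_v \rangle/a_v$. By that lemma, $y \in W(E, \theta, \Sigma)$. Also $\langle y, \pi_{\fq_0} \rangle \neq 0$, since $[y, \pi_{\fq_0}]$ has non-zero valuation above $\ell(\fq_0)$. Thus
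\begin{align*}
\dim W(E, \theta, \Sigma \cup \{\fq_0\}) < \dim W(E, \theta, \Sigma).
\end{align*}

Now let $y' \in W(E', c\theta, \Sigma')$. By Lemma \ref{orth} (2), $y' \perp \fq_i'$ for some $i \geq 1$. By Lemma \ref{odd}, $y' \perp \fq_0'$. By Lemma \ref{orth} (1), $\langle y', \pi_{\fq_0'} \rangle = 0$. So adding $\fq_0'$ to $\Sigma'$ does not change the space $W(E', c\theta, \Sigma')$. This contradicts Proposition \ref{dim} (2).
\end{proof}

\begin{proposition}\label{char}
We have $\ell(\fq) = \ell(\fq')$ for all but finitely many $\fq$.
\end{proposition}
\begin{proof}
Put $F = K^\sharp$ and $F' = K'^\sharp$. By a \emph{fiber} we mean the set of primes of $K$ (resp.\ $K'$) above one $p$-adic prime of $F$ (resp.\ $F'$). Choose a fiber of the smallest cardinality among those of both fields. By symmetry, we may assume that it is the fiber $S_\fp$ above a prime $\fp$ of $F$. Fix $v_0 \in S_\fp$.

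For each type $(g, O)$ of $K'$ with $\#O = 2$, choose $d'^2$ primes of that type with distinct residue characteristics. Let $\Sigma'$ be the set of all the chosen primes. By Lemma \ref{parity}, we can arrange that the corresponding set $\Sigma$ consists of good primes of even degree.

Let $\cK$ be the set of generic totally imaginary quadratic extensions $k/F$ in which $\fp$ splits, and in which the other primes above $p$ and the primes below $\Sigma$ are inert. Let $k \in \cK$ and put $E = Kk$. Then $E \subseteq K^\flat$ is a quadratic extension of $K$ which is ramified at some prime. By Lemma \ref{sharp}, the primes of $\Sigma$ split in $E$.

\medskip
\emph{Step 1: an element supported on one fiber.}
Let $y = \sum_{v \in S_\fp} a_v y_v$, with $a_v = \pm 1$, be the element of Lemma \ref{cm}. For $n \geq 1$, put
\begin{align*}
\theta^{(n)}_v = \langle y, \pi_v \rangle/a_v \quad (v \in S_\fp), \qquad \theta^{(n)}_v = p^{-n} \quad (v \notin S_\fp).
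\end{align*}
By Lemma \ref{cm}, $y$ pairs trivially with the units, with $\pi_\fq$ for $\fq \in \Sigma$, and with $\pi_v$ for the split $v \mid p$ outside $S_\fp$. So $y \in W(E, \theta^{(n)}, \Sigma)$ for every $n$.

By Proposition \ref{dim} (2), there is a non-zero $y'_n \in W(E', c\theta^{(n)}, \Sigma')$. Scale it so that its largest coefficient has absolute value one. A subsequence converges to a non-zero element $y' = \sum a'_{v'} y_{v'}$. The numbers $\langle y'_n, \pi_{v'} \rangle$ are bounded. Hence the third condition of Definition \ref{W} gives $a'_{v'} = 0$ for $v \notin S_\fp$. Passing to the limit, we also obtain
\begin{align}\label{limit}
\langle y', \pi_{\fq'} \rangle = 0 \quad (\fq' \in \Sigma'), \qquad
\langle y', \pi_{v_0'} \rangle = c_{v_0} a'_{v_0'} \langle y, \pi_{v_0} \rangle/a_{v_0}.
\end{align}

\medskip
\emph{Step 2: this element is rational up to a scalar.}
Let $(g, \{\tau_1, \tau_2\})$ be a type of $K'$ with an orbit of size two. By (\ref{limit}) and Lemma \ref{orth} (2), $y' \perp \fq'$ for some $\fq'$ of this type. Thus $y'(t_1) + y'(t_2) = 0$ for suitable embeddings $t_i$ above $\tau_i$. By the definition of $F'$, it follows that $y'(t)^2$ depends only on $t|_{F'}$.

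The function $y'$ is invariant under $G_{\bQ_p}$. So $y'(t)^2$ depends only on the $p$-adic prime of $F'$ induced by $t$. Therefore the set of $v'$ with $a'_{v'} \neq 0$ is a non-empty union of fibers contained in the image of $S_\fp$. By the minimality of $\#S_\fp$, it is a single fiber and equals this image. The non-zero coefficients $a'_{v'}$ then agree up to sign, and $y'/a'_{v_0'} \in V(E')$.

\medskip
\emph{Step 3: the linear relation.}
Define elements of $\bM$ by
\begin{align*}
z_k = [y/a_{v_0}, \pi_{v_0}], \qquad z_k' = [y'/a'_{v_0'}, \pi_{v_0'}].
\end{align*}
By (\ref{limit}), $\log z_k' = c_{v_0} \log z_k$, and the constant $c_{v_0}$ does not depend on $k$. By Lemma \ref{cm}, $z_k = \pm[y_\fp, N_{E/k}\pi_{v_0}]$ with $N_{E/k}\pi_{v_0} \neq 0$. Since $V(k)$ is irreducible, $\bQ[G_\bQ]z_k \simeq V(k)$. We apply Corollary \ref{six} to the family indexed by $\cK$. Since $\bQ[G_\bQ]z_k'$ is a subquotient of $V(E')$, we conclude that $V(k)$ is a constituent of $V(E')$ for every $k \in \cK$.

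The characters of $G_M$ in $V(E')$ form one orbit under $G_\bQ$, so all of them occur in $V(k)$. Consequently, if a prime number is unramified in $M$ and in $k$, then $E'/K'$ is unramified above it.

\medskip
\emph{Step 4: conclusion.}
Suppose that $\fq$ and $\fq'$ are good, that no prime of $\Sigma$ lies above $\ell(\fq)$, and that $\ell(\fq) \neq \ell(\fq')$. Choose $k \in \cK$ which is ramified at the prime below $\fq$ and unramified above $\ell(\fq')$. Then $\fq$ ramifies in $E$. By Step 3, $\fq'$ does not ramify in $E'$. This contradicts Proposition \ref{primes}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main1}]
By Proposition \ref{char}, for all large $\ell$ our bijection matches the primes of $K$ above $\ell$ with those of $K'$. If such an $\ell$ splits completely in $M$, then $N\fq = N\fq' = \ell$ for $\fq \mid \ell$, so $c_\fq = 1$ by Proposition \ref{dim} (1). Hence $\eta(\Fr_\fq) = \eta'(\Fr_{\fq'})$ for every character $\eta$ of $\cA_K$ unramified at $\fq$. Summing over $\fq \mid \ell$ and applying the Chebotarev density theorem over $M$, we obtain an equality of multisets of characters of $G_M$:
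\begin{align}\label{multiset}
\{\eta_\tau \mid \tau \in \Hom(K, \Qb)\} = \{\eta'_{\tau'} \mid \tau' \in \Hom(K', \Qb)\}.
\end{align}

Fix one such $\ell$, a prime $\fL$ of $M$ above it, and a prime $\fq_0$ of $K$ above it. There are unique embeddings $\tau$ and $\tau'$ with $\tau^{-1}\fL = \fq_0$ and $\tau'^{-1}\fL = \fq_0'$. Let $H$ be the group of characters of $\cA_K$ unramified above $\ell$. It has finite index in the group of all characters. Let $\eta_0$ be a quadratic character which ramifies at $\fq_0$ and at no other prime above $\ell$.

For $\eta \in \eta_0H$, exactly one member of each side of (\ref{multiset}) is ramified at $\fL$, namely $\eta_\tau$ and $\eta'_{\tau'}$. So $\eta_\tau = \eta'_{\tau'}$ for all $\eta \in \eta_0H$, and hence for all $\eta \in H$. The same uniqueness shows that the stabilizer of $(\eta_0)_\tau$ in $\Gal(M/\bQ)$ is the stabilizer of $\tau$, and is also that of $\tau'$. Thus $\tau(K) = \tau'(K')$.

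We identify $K'$ with $K$ in this way, and prove that $\alpha$ is the identity. For $\eta \in H$, the character $\eta'\eta^{-1}$ is trivial on $G_M$. So the group $H_1 = \{\eta \mid \eta' = \eta\}$ has finite index.

Suppose that $\fq_1, \ldots, \fq_r, \fq_1', \ldots, \fq_r'$ are $2r$ distinct primes. By Lemma \ref{gw}, there are quadratic characters $\eta_i$ such that $\eta_i$ ramifies at $\fq_i$ and at none of the other $2r-1$ primes. If $\eta$ is a non-empty product of distinct $\eta_i$, then $\eta'$ ramifies at some $\fq_i'$ while $\eta$ does not. So $2^r$ is at most the index of $H_1$. It follows that $\fq' = \fq$ for all but finitely many $\fq$. For these primes $c_\fq = 1$, by Proposition \ref{dim} (1). Hence, for every $\eta$, the characters $\eta$ and $\eta'$ agree at almost all Frobenius elements. Therefore $\alpha$ is the identity.

Finally, a non-trivial automorphism of $K$ moves some prime. By Lemma \ref{gw}, it moves the decomposition group of that prime, so it acts non-trivially on $\cA_K$. This proves uniqueness.
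\end{proof}

\subsection{Proof of Theorem \ref{main2}}

We now assume only the hypothesis of Theorem \ref{main2}, so the results of Section 5 are not available.

\begin{proof}[Proof of Theorem \ref{main2}]
Fix a prime $v \mid p$ of $K$. Let $E/K$ be a generic totally imaginary quadratic extension in which $v$ splits and the other primes above $p$ are inert. Let $\psi$ be its character. After discarding at most one $E$, we may assume that $E' \neq K'(\mu_p)$. Let $P'$ be the set of primes of $K'$ above $p$ which split in $E'$.

Let $\eta$ be a character of $\cA_K$ of $p$-power order. Apply Lemma \ref{rank} to the character $\psi\eta$ and the field $EK_\eta$, and likewise over $K'$. We find that $\eta(\Fr_v) = 1$ if and only if $\eta'(\Fr_w) = 1$ for some $w \in P'$. The first condition defines a subgroup. By Lemma \ref{gw}, the second defines a subgroup only if $P'$ consists of one prime $v'$. Then $\alpha$ identifies the pro-$p$ parts of $\cA_v$ and $\cA_{v'}$. Hence $v'$ does not depend on $E$, and (\ref{cv}) holds at $v$ with a constant $c \in \bZ_p^\times$ which does not depend on $E$.

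Since $E$ and $E'$ are CM fields, $U_{\{v\}}$ and $U_{\{v'\}}$ have rank one. They are spanned over $\bQ_p$ by $\pi_v$ and $\pi_{v'}$. Put $\theta = \langle y_v, \pi_v \rangle$ and $\theta' = \langle y_{v'}, \pi_{v'} \rangle$.

For large $n$, choose $\xi \colon \cA_K \to \bZ/p^n$ as in Lemma \ref{inert}, with $\xi(\Fr_v) = 1$. Put $L = EK_\xi$, so that $P(E, L) = \{v\}$. We apply Proposition \ref{leading} with $j = 1$. For the pair $(0, \xi)$, it gives $\rho(I_0(L)) \neq 0$. By the hypothesis and the last assertion of that proposition, $P(E', L') = \{v'\}$.

Next choose a non-zero $t \in \bZ_p$ with $t\theta \in \bZ_p$, and use the pair $(t, t\theta\xi)$. The map $\beta_x$ for $K$ is zero, so $\rho(I_0(L)) = 0$. For $K'$ we conclude that $h't(c\theta - \theta')$, multiplied by the valuation of a generator of $U_{\{v'\}}$, is divisible by $p^{n-1}$. Letting $n$ grow, we obtain $\theta' = c\theta$.

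Thus $z_E = [y_v, \pi_v]$ and $z_E' = [y_{v'}, \pi_{v'}]$ satisfy $\log z_E' = c\log z_E$, and $\bQ[G_\bQ]z_E \simeq V(E)$. By Corollary \ref{six}, $V(E)$ is a constituent of $V(E')$. In particular $d \leq d'$, and $d = d'$ by symmetry. So $V(E) \simeq V(E')$. The $d$ characters of $G_M$ in this representation are distinct. As a $G_\bQ$-set, they are therefore isomorphic both to $\Hom(K, \Qb)$ and to $\Hom(K', \Qb)$. Hence $K \simeq K'$.
\end{proof}

\begin{thebibliography}{CSLMS}

\bibitem[AK]{AK} N. Adachi and K. Komatsu, \emph{The maximal $p$-extensions and zeta-functions of algebraic number fields}, Mem. School Sci. Engrg. Waseda Univ. 51 (1987).

\bibitem[AS]{AS} A. Angelakis and P. Stevenhagen, \emph{Imaginary quadratic fields with isomorphic abelian Galois groups}, in: ANTS X, Open Book Series 1 (2013).

\bibitem[AT]{AT} E. Artin and J. Tate, \emph{Class field theory}, AMS Chelsea, 2008.

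\bibitem[Bu]{Bu} D. Burns, \emph{Congruences between derivatives of abelian $L$-functions at $s=0$}, Invent. Math. 169 (2007).

\bibitem[CSLMS]{CSLMS} G. Cornelissen, B. de Smit, X. Li, M. Marcolli and H. Smit, \emph{Characterization of global fields by Dirichlet $L$-series}, Res. Number Theory 5 (2019).

\bibitem[Da]{Da} S. Dasgupta, \emph{Ranks of matrices of logarithms of algebraic numbers I: the theorems of Baker and Waldschmidt--Masser}, arXiv:2303.02037.

\bibitem[Em]{Em} M. Emsalem, \emph{Sur les id\'eaux dont l'image par l'application d'Artin dans une $\bZ_p$-extension est triviale}, J. reine angew. Math. 382 (1987).

\bibitem[FK]{FK} T. Fukaya and K. Kato, \emph{A formulation of conjectures on $p$-adic zeta functions in non-commutative Iwasawa theory}, Amer. Math. Soc. Transl. Ser. 2, 219 (2006).

\bibitem[Gr]{Gr} B. H. Gross, \emph{On the values of abelian $L$-functions at $s=0$}, J. Fac. Sci. Univ. Tokyo Sect. IA Math. 35 (1988).

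\bibitem[JN]{JN} H. Johnston and A. Nickel, \emph{An unconditional proof of the abelian equivariant Iwasawa main conjecture and applications}, arXiv:2010.03186.

\bibitem[KS]{KS} I. Karshon and M. Shusterman, \emph{Pro-$\ell$-by-cyclotomic and tamely ramified variants of the Neukirch--Uchida theorem}, arXiv:2601.01251.

\bibitem[Ko]{Ko} K. Komatsu, \emph{On zeta-functions and cyclotomic $\bZ_p$-extensions of algebraic number fields}, T\^ohoku Math. J. 36 (1984), 555--562.

\bibitem[Ma]{Ma} D. W. Masser, \emph{On polynomials and exponential polynomials in several complex variables}, Invent. Math. 63 (1981).

\bibitem[MR]{MR} B. Mazur and K. Rubin, \emph{Controlling Selmer groups in the higher core rank case}, J. Th\'eor. Nombres Bordeaux 28 (2016).

\bibitem[NSW]{NSW} J. Neukirch, A. Schmidt and K. Wingberg, \emph{Cohomology of number fields}, second edition, Springer, 2008.

\bibitem[Op]{Op} OpenAI, \emph{The $p$-adic Schanuel conjecture}, preprint, December 2026.

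\bibitem[Pr]{Pr} \emph{The pro-$p$ anabelian geometry of number fields with a complex prime}, arXiv:2612.29355.

\bibitem[ST]{ST} M. Sa\"idi and A. Tamagawa, \emph{The $m$-step solvable anabelian geometry of number fields}, arXiv:1909.08829.

\bibitem[Sa]{Sa} R. Sakamoto, \emph{Stark systems over Gorenstein local rings}, Algebra Number Theory 12 (2018). Section numbers refer to the preprint of December 2016.

\bibitem[Se]{Se} J.-P. Serre, \emph{Abelian $\ell$-adic representations and elliptic curves}, Benjamin, 1968.

\bibitem[Wa]{Wa} M. Waldschmidt, \emph{Transcendance et exponentielles en plusieurs variables}, Invent. Math. 63 (1981).

\end{thebibliography}

\end{document}
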